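\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\CH{\mathrm{CH}}
\def\RH{\mathcal{RH}}
\def\cRH{\mathrm{RH}}
\def\e{\mathbf{e}}
\def\V{\mathsf{V}}
\def\wU{\widetilde{U}}

\title{The Chow Rings of the Moduli Stacks of\\ Hyperelliptic Prym Pairs of Higher Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the rational Chow ring of the stack of smooth hyperelliptic curves of genus $g$ with a line bundle of order $\ell$ has uncountable dimension for every odd $\ell\geq 9$ and every $g\geq 18$, and for $\ell=7$ and every odd $g\geq 19$. The proof constructs explicit holomorphic forms of top degree out of theta constants.
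\end{abstract}

\tableofcontents

\section{Introduction}

A line bundle of order $\ell$ on a smooth curve determines a cyclic \'etale cover of degree $\ell$. Curves of genus $g$ with such a line bundle form a finite cover $\mathcal R_{g,\ell}$ of $\mathcal M_g$, which for $\ell=2$ is the classical moduli stack of Prym pairs. This paper concerns the restriction $\RH_{g,\ell}$ of this cover to the hyperelliptic locus $\mathcal H_g$.

Hyperelliptic curves are one of the few sources of moduli stacks whose Chow rings are known in every genus. The integral Chow ring of $\mathcal H_g$ was determined in \cite{Vis98,EF09,FV11,DL18}. That of $\RH_{g,2}$ was determined by Cela and Iribar L\'opez for $g=2$ \cite{CIL24}, and by Cela and Landi for all $g$ \cite{CLI,CLII,CLIII}. These computations start from explicit quotient presentations. The resulting rings are finitely generated, and are torsion in positive degree.

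There are signs of similar simplicity for larger $\ell$. Pairs of order $3$ correspond to simply branched triple covers of $\P^1$, whose moduli space has trivial rational Chow ring \cite{PV15,CaL22}. For every odd $\ell$, pairs of order $\ell$ correspond to dihedral covers of $\P^1$. The Hurwitz spaces of such covers govern the Cohen--Lenstra heuristics over function fields \cite{EVW16}. Landesman and Levy proved that, over the affine line, their components have the same stable rational homology as configuration spaces \cite{LL24}.

In the other direction, moduli spaces of hyperelliptic curves are known to become birationally complicated once $4g+6$ points are marked \cite{Sch20,BM21}, and non-tautological classes on $\mathcal R_{g,2}$ were recently found in \cite{CR26}. These results do not apply to $\RH_{g,\ell}$.

Here we show that the picture for $\ell=2$ breaks down for odd $\ell\geq7$. The rational Chow ring of $\RH_{g,\ell}$ is not even countably generated once $g\geq18$, with the possible exception of $\ell=7$ in even genus. The bound on the genus does not depend on $\ell$, and the statement is about the open stack, with no marked points and no ordering of the Weierstrass points.

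\subsection*{Convention}
The ground field is $\C$. Chow rings of quotient stacks are those of \cite{EG98}. The geometric genus $p_g$ of an irreducible variety is that of a smooth projective model. We set $n=2g+2$ and $\e(x)=\exp(2\pi i x)$, and we write $\|x\|$ for the distance from $x\in\R$ to the nearest integer.

\subsection{Prym pairs of order $\ell$}

\begin{definition}
A hyperelliptic Prym pair of genus $g$ and order $\ell$ is a pair $(C,\eta)$, where $C$ is a smooth hyperelliptic curve of genus $g$ and $\eta\in\mathrm{Pic}^0(C)$ has order exactly $\ell$. The stack $\RH_{g,\ell}$ is the locus of points of order $\ell$ in the universal Jacobian over $\mathcal H_g$. Its coarse space is denoted by $\cRH_{g,\ell}$.
\end{definition}

This stack is finite and \'etale over $\mathcal H_g$, so it is smooth of dimension $2g-1$. It is irreducible when $\ell$ is odd (Lemma \ref{lem:monodromy}).

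\subsection{Results}

\begin{notation}
We say that $(g,\ell)$ satisfies $(*)$ if $g\geq18$ and one of the following holds:
\begin{itemize}
\item $\ell$ has an odd divisor which is at least $9$;
\item $\ell$ is divisible by $7$ and $g$ is odd.
\end{itemize}
\end{notation}

\subsubsection{Canonical forms}

\begin{theorem}\label{thm:forms}
Suppose that $(g,\ell)$ satisfies $(*)$. Then every irreducible component $Z$ of $\cRH_{g,\ell}$ has
\[
p_g(Z)\ \geq\ \Big\lfloor\frac{g-6}{12}\Big\rfloor\ >\ 0 .
\]
\end{theorem}

The proof occupies \S\ref{sec:forms}. We choose four Weierstrass points, use them to define eight theta characteristics, and multiply the values of the corresponding sigma functions at suitable multiples of $\eta$. After an algebraic correction, this product is a square-integrable form of top degree. We then sum over all choices of the four points, and show by degeneration that the sum is not zero.

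The functions we use are classical: they are Klein's hyperelliptic sigma functions \cite{Kle88}, normalized as in Thomae's formula. The quadratic congruence that makes their product single valued is the higher genus form of the one used for Klein forms by Kubert and Lang \cite{KL81}.

\subsubsection{Chow rings}

\begin{theorem}\label{thm:chow}
Suppose that $(g,\ell)$ satisfies $(*)$, and let $\mathcal Z$ be a component of $\RH_{g,\ell}$. Then $\CH^{2g-1}(\mathcal Z)\otimes\Q$ has uncountable dimension. In particular, $\CH^*(\mathcal Z)$ is not finitely generated. Moreover, $\mathcal Z$ is not the quotient of an open subset of a representation by an algebraic group.
\end{theorem}

For odd $\ell$, the space $\cRH_{g,\ell}$ is the Hurwitz space of connected $D_\ell$-covers of $\P^1$, taken up to $\mathrm{PGL}_2$, with $n$ unordered branch points whose local monodromies are reflections. Let $G$ be a finite group with a surjection onto $D_\ell$, and consider connected $G$-covers with $n$ branch points whose local monodromies map to reflections. Each component of their Hurwitz space is finite over $\cRH_{g,\ell}$, so the two theorems hold for it as well. This includes the groups $A\rtimes\{\pm1\}$ of \cite{EVW16}, for $A$ abelian of exponent $\ell$.

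The forms also detect an explicit algebraic class in cohomology.

\begin{notation}
For $g$ even, let $\mathcal B\subseteq\RH_{g,\ell}$ be the locus of pairs $(C,\eta)$ such that $C$ has an involution which preserves $\eta$ and has exactly two fixed points.
\end{notation}

\begin{theorem}\label{thm:class}
Suppose that $\ell$ is odd, that $g$ is even, and that $(g/2,\ell)$ satisfies $(*)$. Then the class of $\mathcal B$ in $H^{2g-2}(\RH_{g,\ell},\Q)$ is non-zero.
\end{theorem}

Since $\mathcal H_g$ has the rational cohomology of a point, this class is not a polynomial in the $\kappa$ and $\lambda$ classes. Theorems \ref{thm:chow} and \ref{thm:class} are proved in \S\ref{sec:chow}.

\subsubsection{The remaining cases}

We do not treat $\ell=7$ in even genus. The bound $g\geq18$ is not optimal: Example \ref{ex:nine} gives a form for $(g,\ell)=(9,7)$. Some hypothesis on $\ell$ is needed, because Theorem \ref{thm:chow} is false for $\ell=2,3$. For $\ell=5$, the congruence \eqref{eq:congruence} below has no solution of the kind we need, and we make no claim.

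\section{Presentations}\label{sec:pres}

\subsection{The braid group action}

In this subsection and in \S\S\ref{sec:theta}--\ref{sec:degenerations}, any genus $g\geq1$ is allowed.

\begin{notation}
Let $U\subseteq\C^n$ be the set of tuples $z=(z_1,\dots,z_n)$ of distinct points, and let $\wU$ be its universal cover. We put
\[
F(x)=\prod_i(x-z_i),\qquad \V=\prod_{i<j}(z_i-z_j),\qquad dz=dz_1\wedge\dots\wedge dz_n .
\]
Let $C_z$ be the curve $y^2=F(x)$. Over $\wU$, the groups $H_1(C_z,\Z)$ are identified with a fixed lattice $H$, and the Jacobians with $H_\R/H$. The braid group $B_n=\pi_1(U/S_n)$ acts compatibly on $\wU$, on $H$, and on $\{1,\dots,n\}$.
\end{notation}

\begin{lemma}\label{lem:monodromy}
For odd $m$, the pure braid group acts transitively on the points of order $m$ of $H_\R/H$.
\end{lemma}
\begin{proof}
By A'Campo's theorem \cite{ACa79}, its image in $\mathrm{Sp}(H)$ is the principal congruence subgroup of level $2$. This subgroup surjects onto $\mathrm{Sp}(H/mH)$, which is transitive on the elements of order $m$.
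\end{proof}

We use the description of theta characteristics in \cite[Chapter IIIa]{Mum84}. A simple loop in $\C$ enclosing an even set $S$ of branch points lifts to a cycle $\alpha_S\in H$. This identifies $H/2H$ with the group of even subsets of $\{1,\dots,n\}$ modulo complementation. For a subset $I$ with $|I|\equiv g+1\pmod 2$, the function
\begin{equation}\label{eq:QI}
Q_I(S)=\frac{|S|}{2}+|S\cap I|\pmod 2
\end{equation}
is a quadratic form on $H/2H$ refining the intersection form. Its Arf invariant is $(g+1-|I|)/2$.

\subsection{Forms on $\cRH_{g,\ell}$}

Let $\ell\geq3$ be odd and $g\geq2$. Choose
\[
v\in\tfrac{2}{\ell}H\quad\text{of order $\ell$ modulo $H$,}
\]
and let $\Gamma\subseteq B_n$ be the group of braids $b$ with $bv\equiv\pm v$ modulo $H$. Since $\ell$ is odd, every point of order $\ell$ has a representative $v$ of this kind, and $H\cap\frac2\ell H=2H$. Thus
\begin{equation}\label{eq:Gamma}
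bv\in\pm v+2H\qquad\text{for all }b\in\Gamma.
\end{equation}

Let $Y\to M_{0,n}$ be the finite \'etale cover which parametrizes a configuration together with a pair $\{\eta,\eta^{-1}\}$ of order $\ell$ on the associated curve. Then $\cRH_{g,\ell}=Y/S_n$, and Lemma \ref{lem:monodromy} gives
\[
\wU/\Gamma=(U\times_{M_{0,n}}Y)/S_n .
\]

\begin{definition}
A holomorphic function $f$ on $\wU$ is \emph{M\"obius covariant} if $f\,dz$ is preserved by the M\"obius transformations close to the identity.

We say that a set $S$ with $2\leq|S|\leq n-2$ \emph{collapses} when $z_i=z_0+tw_i$ for $i\in S$ and $t\to0$ in a sector. Here the $w_i$ are distinct, and so are $z_0$ and the $z_i$ with $i\notin S$. Any lift of such a family to $\wU$ is allowed. Estimates in $t$ are understood to be locally uniform in the other parameters.
\end{definition}

\begin{lemma}\label{lem:criterion}
Let $f=\sum_\iota f_\iota$ be a finite sum of M\"obius covariant functions such that $f\,dz$ is $\Gamma$-invariant. Suppose that, for each $\iota$ and each partition of $\{1,\dots,n\}$ into two parts of size at least $2$, one of the parts $S$ has the following property: whenever $S$ collapses,
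\[
t^{|S|-1}f_\iota=O(|t|^h)\qquad\text{for some }h>0 .
\]
Then $f$ defines a holomorphic form $\omega_f$ of top degree on any smooth projective model of $\cRH_{g,\ell}$. The map $f\mapsto\omega_f$ is linear and injective.
\end{lemma}
\begin{proof}
The map $U\to M_{0,n}$ is a fiber bundle with connected fibers, and the vector fields $\sum_i z_i^k\partial_{z_i}$ for $k=0,1,2$ trivialize its relative tangent bundle. Contracting $f_\iota\,dz$ with them gives a form of top degree on the universal cover of $M_{0,n}$. By $\Gamma$-invariance, the sum $\omega_f$ of these forms is an $S_n$-invariant form on $Y$. It vanishes only if $f$ does.

Consider the boundary divisor of $\overline M_{0,n}$ given by $\{S,S^c\}$. Fixing $z_0$, two of the $w_i$, and two of the $z_i$ with $i\notin S$ gives coordinates in which this divisor is $t=0$. In these coordinates the form attached to $f_\iota$ is
\[
(\text{unit})\cdot t^{|S|-1}f_\iota\cdot\frac{dt}{t}\wedge(\text{differentials of the other coordinates}).
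\]
For each $\iota$ we may use either part of the partition, since both describe the same divisor. So the hypothesis says that $\omega_f$ has less than a logarithmic pole. It therefore extends over the general point of each boundary divisor of the normalization $\overline Y$ of $\overline M_{0,n}$ in $Y$.

The boundary of $\overline M_{0,n}$ has normal crossings, so $\overline Y$ is locally a finite quotient of a polydisc. The pullback of $\omega_f$ to such a polydisc is holomorphic outside codimension $2$, hence everywhere. It follows that $\omega_f$ is square-integrable, and so is the form it induces on a smooth dense open subset of $Y/S_n$. A square-integrable holomorphic form of top degree extends to any smooth compactification.
\end{proof}

\section{Preliminary computational lemmas}\label{sec:lemmas}

We collect here the facts about theta constants that enter the construction, followed by one lemma of elementary number theory.

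\subsection{Theta constants}\label{sec:theta}

Choose a symplectic basis $\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g$ of $H$. Let $\tau$ be the normalized period matrix of $C_z$, and let $A=(\int_{\alpha_j}x^{i-1}dx/y)_{1\leq i,j\leq g}$. For $u=\sum(u'_i\beta_i+u''_i\alpha_i)\in H_\R$ we put $\zeta=\tau u'+u''$. We write $\langle u,w\rangle=u'\cdot w''-u''\cdot w'$, which is the intersection form up to sign.

\begin{notation}
Let $Q$ be a quadratic form on $H/2H$ refining the intersection form. Put $\delta'_i=Q(\alpha_i)/2$ and $\delta''_i=Q(\beta_i)/2$, and define
\begin{equation}\label{eq:theta}
\begin{aligned}
\vartheta_Q(z;u)&=\e(\tfrac12u'\cdot\zeta)\sum_{m\in\Z^g+\delta'}\e\big(\tfrac12m\cdot\tau m+m\cdot(\zeta+\delta'')\big)\\
&=\sum_{m\in\Z^g+\delta'}\e\big(\tfrac12(m+u')\cdot\tau(m+u')+m\cdot(u''+\delta'')+\tfrac12u'\cdot u''\big).
\end{aligned}
\end{equation}
For fixed $u$ this is a holomorphic function on $\wU$. We often omit $z$.
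\end{notation}

\begin{lemma}\label{lem:theta}
\begin{itemize}
\item[(i)] For $w\in H$, we have $\vartheta_Q(u+w)=(-1)^{Q(w)}\e(\frac12\langle u,w\rangle)\vartheta_Q(u)$.
\item[(ii)] We have $\vartheta_Q(-u)=(-1)^{\mathrm{Arf}(Q)}\vartheta_Q(u)$.
\item[(iii)] A change of symplectic basis multiplies $(\det A)^{-1/2}\vartheta_Q(z;u)$ by a non-zero constant, which is independent of $z$ and of $u$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i) and (ii), substitute $m-w'$ and $-m$ for $m$. Part (iii) is the theta transformation formula \cite[\S8.6]{BL04}: the factor $\e(\frac12u'\cdot\zeta)$ absorbs the exponential in that formula, and $(\det A)^{-1/2}$ absorbs the square root of the automorphy factor.
\end{proof}

\subsection{Degenerations}\label{sec:degenerations}

\begin{lemma}\label{lem:degeneration}
Let a set $S$ of size $k$ collapse. In a suitable symplectic basis, the following hold.
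\begin{itemize}
\item[(i)] If $k$ is odd, then $t^{(k-1)^2/8}\det A$ has a finite non-zero limit. The limit curve has two components meeting at one point, and $H$ is the direct sum of their homology lattices. The function $\vartheta_Q(u)$ converges to the product of the corresponding functions of the two components.
\item[(ii)] If $k$ is even, then $t^{k(k-2)/8}\det A$ has a finite non-zero limit, and
\[
\vartheta_Q(u)=O(|t|^{\xi^2}),\qquad\text{where }\ \xi=\big\|\tfrac12Q(S)+\langle u,\alpha_S\rangle\big\|.
\]
If $g=1$ and $\xi\neq\frac12$, then $t^{-\xi^2}\vartheta_Q(u)$ has a finite non-zero limit.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $z_0=0$. The limit curve has one component with coordinate $x$ and one with coordinate $x/t$. They meet at one node if $k$ is odd, and at two nodes if $k$ is even. Take a basis made of symplectic bases of the two components, completed in the even case by $\alpha_1=\alpha_S$ and a dual cycle.

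Writing the forms
\[
t^{\max(0,\,k/2-i)}\,\frac{x^{i-1}dx}{y},\qquad i=1,\dots,g,
\]
in the two coordinates shows that they converge to a basis of the sections of the dualizing sheaf. The matrix of $\alpha$-periods of such a basis is invertible. The exponents of $t$ add up to $(k-1)^2/8$ for odd $k$ and to $k(k-2)/8$ for even $k$. This gives the statements about $\det A$.

The behavior of $\tau$ is standard \cite[Chapter III]{Fay73}. For odd $k$, it converges to the block diagonal matrix formed by the period matrices of the components, which proves (i). For even $k$, each node is smoothed with parameter $t$. So $\e(\tau_{11})$ is $t^2$ times a unit, and the other entries of $\tau$ converge. The term of index $m$ in \eqref{eq:theta} then has order $(m_1+u_1')^2$ in $t$, and the least such order is $\xi^2$. If $g=1$ and $\xi\neq\frac12$, exactly one term attains it.
\end{proof}

The convergence of $\vartheta_Q(u)$ in (i) also holds when several disjoint odd sets collapse at once, for the same reason.

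\begin{lemma}\label{lem:nonzero}
If $u$ has odd order greater than $1$ modulo $H$, then $\vartheta_Q(u)$ is not identically zero on $\wU$.
\end{lemma}
\begin{proof}
For $g=1$, a theta function with half-integer characteristic vanishes only at a half-period. For $g>1$, collapse a set of three points. Pure braids fix $Q$. So by Lemmas \ref{lem:monodromy} and \ref{lem:theta} we may replace $u$ by a point of the same order which is non-trivial on both components. The claim follows from Lemma \ref{lem:degeneration}(i) and induction on $g$.
\end{proof}

\subsection{Sigma functions}

For $I\subseteq\{1,\dots,n\}$, let $\V_I$ be the product of the $z_i-z_j$ with $i<j$ in $I$. If $|I|\equiv g+1\pmod2$, we define, up to a non-zero constant,
\begin{equation}\label{eq:sigma}
\sigma_I(z;u)=\frac{\vartheta_{Q_I}(z;u)}{(\det A)^{1/2}(\V_I\V_{I^c})^{1/4}}
=\frac{\vartheta_{Q_I}(z;u)\prod_{i\in I}F'(z_i)^{1/4}}{(\det A)^{1/2}\,\V^{1/4}\,\V_I^{1/2}} .
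\end{equation}

\begin{lemma}\label{lem:sigma}
The constants can be chosen so that $\sigma_{bI}(bz;bu)=\sigma_I(z;u)$ for all $I$ and all $b\in B_n$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:theta}(iii), the two sides agree up to a constant. So the stabilizer of $I$ in $B_n$ acts on $\sigma_I$ through a character. It suffices to show that this character is trivial, since we can then normalize one $\sigma_I$ in each orbit and transport it by $B_n$.

The stabilizer is the fundamental group of $U/(S_I\times S_{I^c})$. This space is the complement of a hypersurface in an affine space, so the stabilizer is generated by small loops around the loci where two points $z_i,z_j$ meet. For such a loop, take the basis of Lemma \ref{lem:degeneration}(ii), with $\alpha_1=\alpha_{\{i,j\}}$. The coordinates $\zeta$ and $u'$ on the local system $H_\R$ are single valued along the loop. So is $(\det A)^{1/2}$, because $\det A$ has a finite non-zero limit. We therefore only need the monodromy of the first sum in \eqref{eq:theta}, with $\zeta$ fixed, and that of $(\V_I\V_{I^c})^{1/4}$.

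If $i$ and $j$ lie in different parts of $\{I,I^c\}$, the loop is a full twist and $\tau_{11}$ increases by $2$. By \eqref{eq:QI} we have $m_1\in\Z$, so the sum is unchanged. The factor $z_i-z_j$ does not occur in $\V_I\V_{I^c}$.

If they lie in the same part, the loop is a half twist and $\tau_{11}$ increases by $1$. Now $m_1\in\Z+\frac12$, so each term of the sum is multiplied by $\e(m_1^2/2)=\e(1/8)$. The argument of $z_i-z_j$ increases by $\pi$, so $(\V_I\V_{I^c})^{1/4}$ is also multiplied by $\e(1/8)$.
\end{proof}

From now on the $\sigma_I$ are normalized as in the lemma.

\subsection{A quadratic congruence}

\begin{lemma}\label{lem:arithmetic}
Let $\ell$ be a prime $\geq11$ or one of $9,15,21,25,35,49$. There are integers $a_1,\dots,a_4$ with $0<a_p<\ell/2$ and $a_p\neq2$ for all $p$, with $a_1>a_2$ and $a_1\geq a_3,a_4$, and with
\begin{equation}\label{eq:congruence}
4+a_1^2+a_2^2+a_3^2+a_4^2\equiv0\pmod\ell .
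\end{equation}
\end{lemma}
\begin{proof}
Let $\ell\geq17$ be prime, and let $\Sigma\subseteq\Z/\ell$ be the set of non-zero squares other than $4$. It has $(\ell-3)/2$ elements. By the Cauchy--Davenport theorem, $(\Sigma\smallsetminus\{1\})+\Sigma+\Sigma$ has at least $\min(\ell,3|\Sigma|-3)=\ell$ elements, so it contains $-5$. This gives a solution in which one entry is $1$ and another is not, and we reorder it. The remaining cases are
\[
\begin{array}{c|ccccccc}
\ell&9&11&13&15,\,25&21&35&49\\ \hline
a_1&4&5&4&6&5&5&10\\
a_2&3&4&3&5&4&4&5\\
a_3&4&3&3&3&3&4&3\\
a_4&3&1&1&1&3&3&3
\end{array}
\]
where the left-hand side of \eqref{eq:congruence} is $54,55,39,75,63,70,147$, respectively.
\end{proof}

\section{The canonical forms}\label{sec:forms}

This section contains the proof of Theorem \ref{thm:forms}. If $\ell'$ is an odd divisor of $\ell$, then $\eta\mapsto\eta^{\otimes\ell/\ell'}$ maps each component of $\cRH_{g,\ell}$ finitely onto $\cRH_{g,\ell'}$, and forms of top degree pull back injectively. Every odd integer $\geq9$ has a divisor covered by Lemma \ref{lem:arithmetic}. So we may assume that $g\geq18$ and that we are in one of two situations:
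\begin{itemize}
\item $\ell$ and $(a_1,\dots,a_4)$ are as in Lemma \ref{lem:arithmetic};
\item $\ell=7$, $g$ is odd, and $(a_1,\dots,a_4)=(1,1,2,2)$.
\end{itemize}
The congruence \eqref{eq:congruence} holds in both.

\subsection{Construction}

\begin{notation}
For $\nu=1,\dots,8$, define integers $j_\nu$ and subsets $I_\nu\subseteq\{1,2,3,4\}$ by the following table.
\[
\begin{array}{l|cccc|cccc}
j_\nu&1&1&1&1&a_1&a_2&a_3&a_4\\ \hline
I_\nu\ (g\text{ odd})&1234&1234&\emptyset&\emptyset&1234&\emptyset&\emptyset&\emptyset\\
I_\nu\ (g\text{ even})&123&124&3&4&1&2&3&4
\end{array}
\]
For $p\neq q$, let $c_{pq}$ be the number of $\nu$ with $p,q\in I_\nu$. Put $e_{pq}=3/2$ if $c_{pq}$ is odd, and $e_{pq}=1$ if $c_{pq}$ is even. Finally, let $d=\lfloor g/2\rfloor-4$.
\end{notation}

We have $|I_\nu|\equiv g+1\pmod2$ for all $\nu$. Each $p$ lies in exactly two of the first four sets and in exactly one of the last four. For odd $g$, all the $e_{pq}$ equal $3/2$. For even $g$, we have $e_{12}=e_{34}=1$ and the others equal $3/2$. In both cases
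\begin{equation}\label{eq:degree}
d+\sum_{q\neq p}e_{pq}=\frac g2\qquad\text{for }p=1,\dots,4 .
\end{equation}

\begin{definition}
Let $P$ be a homogeneous polynomial of degree $d$ in two variables. For an injective map $\iota:\{1,2,3,4\}\to\{1,\dots,n\}$, write $z_{pq}=z_{\iota(p)}-z_{\iota(q)}$ and set
\begin{equation}\label{eq:definition}
f_\iota=\V\cdot\frac{P(z_{12}z_{34},z_{13}z_{24})\prod_{p<q}z_{pq}^{\,e_{pq}+c_{pq}/2}}{\prod_{p}F'(z_{\iota(p)})}\cdot\prod_{\nu=1}^8\sigma_{\iota(I_\nu)}(z;j_\nu v),
\qquad f_P=\sum_\iota f_\iota .
\end{equation}
We call $\iota(1),\dots,\iota(4)$ the \emph{marked points} of the term $f_\iota$.
\end{definition}

The exponents in \eqref{eq:definition} are integers. Substituting \eqref{eq:sigma}, in any symplectic basis, gives a second expression:
\begin{equation}\label{eq:second}
f_\iota=\frac{\varphi_\iota}{\V\,(\det A)^4},\qquad
\varphi_\iota=\lambda_\iota\,\frac{P(z_{12}z_{34},z_{13}z_{24})\prod_{p<q}z_{pq}^{\,e_{pq}}}{\prod_pF'(z_{\iota(p)})^{1/4}}\prod_{\nu=1}^8\vartheta_{Q_{\iota(I_\nu)}}(j_\nu v).
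\end{equation}
The constants $\lambda_\iota$ are non-zero and do not depend on $P$.

\begin{lemma}\label{lem:invariance}
The form $f_P\,dz$ is $\Gamma$-invariant, and each $f_\iota$ is M\"obius covariant.
\end{lemma}
\begin{proof}
Replace $v$ by $v+w$ with $w\in2H$. By Lemma \ref{lem:theta}(i), the product of the eight sigma functions is multiplied by $\e(\frac12\langle v,w\rangle\sum j_\nu^2)$. This is $1$, because $\frac12\langle v,w\rangle\in\frac1\ell\Z$ and $\ell$ divides $\sum j_\nu^2$ by \eqref{eq:congruence}. Replacing $v$ by $-v$ also leaves the product unchanged, because the Arf invariants add up to
\[
\tfrac12\sum_\nu(g+1-|I_\nu|)=4g-2 .
\]
The form $\V\,dz$ is $S_n$-invariant. So \eqref{eq:Gamma} and Lemma \ref{lem:sigma} show that $\Gamma$ permutes the forms $f_\iota\,dz$.

Now apply a M\"obius transformation of determinant $1$, and let $J_i$ be the value of its denominator at $z_i$. It divides $z_i-z_j$ by $J_iJ_j$, divides $dz_i$ by $J_i^2$, and preserves $\tau$. The basis $x^{i-1}dx/y$ changes by a matrix of determinant $1$ times the scalar $\prod J_i^{1/2}$, so $\det A$ is multiplied by $\prod J_i^{g/2}$. The exponent of each $J_i$ in the transformation of $dz/(\V(\det A)^4)$ is therefore
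\[
-2+(n-1)-2g=-1 .
\]
In the transformation of $\varphi_\iota$, the exponent of $J_i$ is $4\cdot\frac14=1$ if $i$ is not marked. If $i$ is marked, it is $\frac{n-1}4+\frac34-\frac g2=1$ by \eqref{eq:degree}. In both cases the exponents cancel.
\end{proof}

\subsection{Behavior at the boundary}

\begin{proposition}\label{prop:regular}
For every $P$, the function $f_P$ satisfies the hypotheses of Lemma \ref{lem:criterion}.
\end{proposition}
\begin{proof}
After Lemma \ref{lem:invariance}, only the estimate remains. Fix $\iota$ and a partition, and let $S$ be a part containing $r\leq2$ marked points. Put $k=|S|$.

When $S$ collapses, $\V$ has order $k(k-1)/2$ in $t$, and $F'(z_i)$ has order $k-1$ for $i\in S$. By Lemma \ref{lem:degeneration}, $(\det A)^{-4}$ has order $k(k-2)/2$ for even $k$ and $k(k-2)/2+1/2$ for odd $k$. So \eqref{eq:second} gives $t^{k-1}f_\iota=O(|t|^h)$ with
\[
h=\frac k2-1-\frac{r(k-1)}4+\epsilon+\mu .
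\]
Here $\epsilon=e_{pq}$ if $S$ contains two marked points $\iota(p),\iota(q)$, and $\epsilon=0$ otherwise. For odd $k$ we have $\mu=\frac12$. For even $k$ we have
\[
\mu=\sum_\nu\xi_\nu^2,\qquad \xi_\nu=\big\|\tfrac12Q_{\iota(I_\nu)}(S)+j_\nu\gamma\big\|,\qquad\gamma=\langle v,\alpha_S\rangle\in\tfrac1\ell\Z .
\]
We check that $h>0$.
\begin{itemize}
\item If $r=2$, then $h=-\frac12+e_{pq}+\mu\geq\frac12$.
\item If $r=0$, then $h=\frac k2-1+\mu$, which is positive for $k\geq3$. For $k=2$ we have $\xi_\nu=\|\frac12+j_\nu\gamma\|$, which is non-zero because $\ell$ is odd.
\item If $r=1$, then $h=\frac{k-3}4+\mu$, which is positive for $k\geq3$. For $k=2$, exactly two of the first four sets $\iota(I_\nu)$ meet $S$. These two have $\xi_\nu=\|\gamma\|$, and the other two have $\xi_\nu=\frac12-\|\gamma\|$. Hence
\[
h\geq-\tfrac14+2\|\gamma\|^2+2\big(\tfrac12-\|\gamma\|\big)^2=4\big(\|\gamma\|-\tfrac14\big)^2,
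\]
which is again positive because $\ell$ is odd.\qedhere
\end{itemize}
\end{proof}

\subsection{Non-vanishing}\label{sec:nonvanishing}

We must rule out cancellation in the sum over $\iota$. For this we make a specific choice of $v$.

\begin{notation}
For $s=1,\dots,4$, put $S_s=\{s+4,s+8\}$ and $T_s=S_s\cup\{s\}$. Put also
\[
S_5=T_1\cup\{13\},\qquad T_5=S_5\cup\{14\},\qquad S_6=T_5\cup T_2,\qquad T_6=S_6\cup\{15\}.
\]
Any two of these sets are nested or disjoint, so we can fix disjoint loops around them. The loops around the odd sets $T_s$ lift to separating curves, which give an orthogonal decomposition
\[
H=H_1\oplus\dots\oplus H_6\oplus H_7 .
\]
For $s\leq6$, the lattice $H_s$ has rank $2$ and contains $\alpha_{S_s}$ as a primitive vector. Let $\gamma_0=(\ell-1)/(2\ell)$. We choose $v$ so that its component in $H_7\otimes\R$ has order $\ell$ modulo $H_7$, and so that, modulo $\Z$,
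\[
\langle v,\alpha_{S_s}\rangle\equiv\gamma_0\quad(s=1,\dots,4),\qquad\langle v,\alpha_{S_s}\rangle\equiv\frac1\ell\quad(s=5,6).
\]
\end{notation}

None of the numbers $j_\nu\gamma_0$ and $j_\nu/\ell$ lies in $\frac12\Z$. So the last statement of Lemma \ref{lem:degeneration}(ii) applies to every genus one factor below, and the orders we compute for these factors are exact.

We view a permutation $\pi\in\mathfrak S_4$ as an injection into $\{1,\dots,n\}$. Let $K\subseteq\mathfrak S_4$ be the normal subgroup of order $4$.

\subsubsection{Isolating twenty-four terms}

Collapse $T_1,\dots,T_4$ simultaneously, by setting $z_i=x_s+tw_i$ for $i\in T_s$. The limit is a curve $C_0$ of genus $g-4$ with four elliptic tails $E_1,\dots,E_4$. The curve $C_0$ is branched at $x_1,\dots,x_4,z_{13},\dots,z_n$, and its lattice is $H_0=H_5\oplus H_6\oplus H_7$.

The theta constants in $\varphi_\iota$ converge. If $T_s$ contains $r$ marked points, it contributes at least $-r/2+\binom r2$ to the order in $t$ of the other factors. This number is $-1/2$ for $r=1$ and is non-negative for $r=0,2,3$. Hence $t^2\varphi_\iota$ converges, and its limit is zero unless each $T_s$ contains exactly one marked point.

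Suppose that this is the case, and let $i=\iota(p)$ be the marked point in $T_s$. The limit depends on $E_s$ through eight theta constants of genus one and through the factor $\prod_{i'\in T_s\smallsetminus\{i\}}(w_i-w_{i'})^{-1/4}$. Now let $E_s$ degenerate by collapsing $S_s$, with parameter $t_s=w_{s+4}-w_{s+8}$. If $i=s$, the order in $t_s$ is
\[
\rho=\sum_\nu\big(\tfrac12-\|j_\nu\gamma_0\|\big)^2 .
\]
If $i\in S_s$, then the three factors with $p\in I_\nu$ have order $\|j_\nu\gamma_0\|^2$ instead, and there is an additional factor $t_s^{-1/4}$. The values of $j_\nu$ for these three factors are $1,1,a$, where $a=a_1$ for odd $g$ and $a=a_p$ for even $g$. Since $y^2-(\frac12-y)^2=y-\frac14$, the order is
\[
\rho+2\|\gamma_0\|+\|a\gamma_0\|-1=\rho+\|a\gamma_0\|-\frac1\ell .
\]
We have $2\gamma_0\equiv-1/\ell$ modulo $\Z$ and $a\not\equiv0,\pm2$ modulo $\ell$. So $\|a\gamma_0\|\geq2/\ell$, and this order is greater than $\rho$.

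Divide by $(t_1t_2t_3t_4)^\rho$ and let the $t_s$ tend to $0$. Only the terms with $\iota=\pi\in\mathfrak S_4$ survive. We record the outcome.

\begin{lemma}\label{lem:limit}
Let $v_0$ be the component of $v$ in $H_0\otimes\R$. Let $\Theta_\pi$ be the product over $\nu$ of the theta constants of $C_0$ attached to $Q_{\pi(I_\nu)}|_{H_0}$ and $j_\nu v_0$, and write $x^\pi_{pq}=x_{\pi(p)}-x_{\pi(q)}$. Up to a non-vanishing factor independent of $P$, the rescaled limit of $\V(\det A)^4f_P$ is
\[
L(P)=\sum_{\pi\in\mathfrak S_4}G_\pi\cdot P(x^\pi_{12}x^\pi_{34},\,x^\pi_{13}x^\pi_{24}),\qquad
G_\pi=\lambda'_\pi\,\Theta_\pi\prod_{p<q}(x^\pi_{pq})^{e_{pq}},
\]
where the $\lambda'_\pi$ are non-zero constants. In particular, $f_P=0$ implies $L(P)=0$.\qed
\end{lemma}

By analytic continuation, we regard $L(P)$ as a function on the universal cover of the space of branch points of $C_0$. The two arguments of $P$ depend only on the coset $\pi K$. So the choice of $P$ can separate different cosets, but not the four terms within one coset.

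\subsubsection{The sum over $K$}

\begin{lemma}\label{lem:K}
The function $G=\sum_{\pi\in K}G_\pi$ is not identically zero.
\end{lemma}
\begin{proof}
Let $g$ be odd. Each $I_\nu$ is $K$-invariant, and so is $\prod_{p<q}z_{pq}^3$, because $K$ consists of even permutations. By \eqref{eq:definition}, the four functions $f_\pi$ with $\pi\in K$ are equal. Thus $G=4G_{\mathrm{id}}$, which is non-zero by Lemma \ref{lem:nonzero}.

Let $g$ be even. The exponents $e_{pq}$ are $K$-invariant, so the products $\prod(x_{pq}^\pi)^{e_{pq}}$ for $\pi\in K$ agree up to constants. It is therefore enough to show that $\Theta_{\mathrm{id}}$ is not a linear combination of the other three $\Theta_\pi$.

On $C_0$, collapse the three points $x_1,z_{13},z_{14}$ to a point $x_5$. Then collapse $x_5,x_2,z_{15}$. This splits off two elliptic curves $E_5$ and $E_6$, with lattices $H_5$ and $H_6$. Each $\Theta_\pi$ converges to a product of three factors, corresponding to $H_5$, $H_6$ and $H_7$. The last factor is not identically zero, by Lemma \ref{lem:nonzero}.

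The sizes of $S_5$ and $S_6$ are divisible by $4$, and $0<j_\nu<\ell/2$. So when $E_s$ degenerates along $\alpha_{S_s}$, for $s=5,6$, the corresponding factor has order
\[
\sum_\nu\Big(\frac{j_\nu}\ell\Big)^2+o_s(\pi),\qquad
o_s(\pi)=\sum_{\nu\,:\,|\pi(I_\nu)\cap S_s|\text{ odd}}\Big(\frac14-\frac{j_\nu}\ell\Big).
\]
The set $S_6$ meets $\{1,2,3,4\}$ in $\{1,2\}$. Hence
\[
o_6(\pi)=
\begin{cases}
\frac12-\frac{a_1+a_2}\ell&\text{for }\pi=\mathrm{id},\ (12)(34),\\[2pt]
\frac32-\frac{4+a_3+a_4}\ell&\text{for }\pi=(13)(24),\ (14)(23).
\end{cases}
\]
The second value is larger, because $4+a_3+a_4-a_1-a_2<4+a_4<\ell$; recall that $\ell\geq9$ here. The set $S_5$ meets $\{1,2,3,4\}$ in $\{1\}$. Hence
\[
o_5(\mathrm{id})=\frac34-\frac{2+a_1}\ell\ <\ \frac34-\frac{2+a_2}\ell=o_5\big((12)(34)\big).
\]
If we degenerate $E_6$ first and $E_5$ second, the term $\pi=\mathrm{id}$ strictly dominates the other three.
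\end{proof}

\subsubsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Put $N=\lfloor(d+1)/6\rfloor=\lfloor(g-6)/12\rfloor$. By Lemma \ref{lem:criterion}, Proposition \ref{prop:regular} and Lemma \ref{lem:limit}, it suffices to show that $P\mapsto L(P)$ has rank at least $N$.

A general configuration for $C_0$ determines six distinct points $[x^\pi_{12}x^\pi_{34}:x^\pi_{13}x^\pi_{24}]$ of $\P^1$, one for each coset of $K$. They are the six values of the cross-ratio of $x_1,\dots,x_4$. By Lemma \ref{lem:K}, we can choose $N$ configurations at which $G\neq0$ and whose $6N$ associated points are distinct.

Since $d\geq6N-1$, for each $i=1,\dots,N$ there is a polynomial $P_i$ of degree $d$ which vanishes at all of these points except the one given by the $i$-th configuration and the trivial coset. Then $L(P_i)$ is non-zero at the $i$-th configuration and zero at the others. So $L(P_1),\dots,L(P_N)$ are linearly independent.
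\end{proof}

\begin{example}\label{ex:nine}
Let $(g,\ell)=(9,7)$. Take for the $I_\nu$ the six subsets of size two, with $j_\nu=1$, and the empty set twice, with $j_\nu=2$. Then $\sum j_\nu^2=14$, all $e_{pq}$ equal $3/2$, and $d=0$. Among the sets with $j_\nu=1$, each $p$ lies in three and misses three. The proofs of Lemma \ref{lem:invariance}, Proposition \ref{prop:regular} and Lemma \ref{lem:limit} go through, and the $24$ surviving terms are equal. Hence
\[
\V\cdot\sigma_\emptyset(z;2v)^2\sum_{|M|=4}\ \frac{\prod_{\{i,j\}\subseteq M}(z_i-z_j)^2\,\sigma_{\{i,j\}}(z;v)}{\prod_{i\in M}F'(z_i)}
\]
defines a non-zero holomorphic $17$-form on a smooth projective model of $\cRH_{9,7}$.
\end{example}

\section{The Chow rings}\label{sec:chow}

\subsection{Zero-cycles}

We use the following form of the theorem of Mumford and Roitman \cite{BS83}, \cite[\S3.1]{Voi14}. If $X$ is a smooth projective complex variety and $\CH_0(X)\otimes\Q$ is generated by the points of a proper closed subset, then $p_g(X)=0$.

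\begin{proof}[Proof of Theorem \ref{thm:chow}]
Let $Z$ be the coarse space of $\mathcal Z$. Let $Z^\circ$ be its smooth locus, and let $X$ be a smooth projective compactification of $Z^\circ$. The rational Chow groups of $\mathcal Z$ and $Z$ agree \cite{EG98}, so $\CH^{2g-1}(\mathcal Z)\otimes\Q$ surjects onto $\CH_0(Z^\circ)\otimes\Q$.

Suppose that the latter group is countable. The points of $Z^\circ$ with a given class form a countable union of constructible sets, because the rational equivalences involved are parametrized by countably many varieties. As $\C$ is uncountable, there is a dense open subset $Z'\subseteq Z^\circ$ all of whose points have the same class. Then $\CH_0(X)\otimes\Q$ is generated by the points of $X\smallsetminus Z'$ together with one further point. This contradicts Theorem \ref{thm:forms}.

Finally, if $\mathcal Z$ were the quotient of an open subset of a representation, then $Z$ would be unirational, and we would again have $p_g(Z)=0$.
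\end{proof}

\subsection{A geometric class}

We adapt the method of Graber and Pandharipande \cite{GP03}, who pull a locus of double covers back to a diagonal in the boundary. The use of holomorphic forms to pass to the interior is due to van Zelm \cite{vZ18}; see also \cite{ACC24,CR26}.

\begin{proof}[Proof of Theorem \ref{thm:class}]
The curves occurring in $\mathcal B$ have equations $y^2=R(x^2)$ with $\deg R=g+1$. So $\mathcal B$ has pure dimension $g$ and codimension $g-1$. Let $\mathcal X$ be the smooth stack of hyperelliptic curves of compact type and genus $g$ with a point of order $\ell$ in the Jacobian. Let $\overline{\mathcal B}$ be the closure of $\mathcal B$ in $\mathcal X$.

Consider triples $(C,\eta,w)$, where $(C,\eta)$ is a hyperelliptic Prym pair of genus $g/2$ and order $\ell$, and $w$ is a Weierstrass point. The general triple has no non-trivial automorphism, since the hyperelliptic involution inverts $\eta$. Let $W$ be a dense open subvariety of the stack of triples, chosen so that the tangent line at $w$ is trivial on $W$. It has dimension $g-1$, and $p_g(W)>0$ by Theorem \ref{thm:forms}. Gluing at the Weierstrass points defines a map
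\[
\chi:W\times W\longrightarrow\mathcal X,
\]
which is \'etale onto a smooth open substack $\mathcal D$ of the boundary.

We claim that $\chi^{-1}(\overline{\mathcal B})$ is the diagonal $\Delta_W$ as a set. A point of $\overline{\mathcal B}$ has a non-trivial automorphism, obtained by specializing the involution. If the point lies in $\mathcal D$, this automorphism must exchange the two components, so the two triples are isomorphic. Conversely, a point of $\chi(\Delta_W)$ can be smoothed compatibly with the hyperelliptic involution and with the exchange of the components. In coordinates $xy=t$ at the node, the exchange is $x\leftrightarrow y$. It has two fixed points for $t\neq0$, and it preserves the point of order $\ell$. This proves the claim. Since $\Delta_W$ has the expected codimension, $\chi^*[\overline{\mathcal B}]$ is a positive multiple of $[\Delta_W]$.

Suppose that $[\mathcal B]$ vanishes in rational cohomology. By the Gysin sequence, the restriction of $[\overline{\mathcal B}]$ to $\RH_{g,\ell}\cup\mathcal D$ is pushed forward from $\mathcal D$. So $\chi^*[\overline{\mathcal B}]$ is divisible by the first Chern class of the pullback of the normal bundle of $\mathcal D$. That bundle is the tensor product of the two tangent lines, which is trivial. Hence $[\Delta_W]=0$ in $H^{2g-2}(W\times W,\Q)$.

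The class $[\Delta_W]$ acts as the natural map $H^{g-1}_c(W,\C)\to H^{g-1}(W,\C)$. A non-zero holomorphic form of top degree on a smooth compactification of $W$ comes from $H^{g-1}_c(W,\C)$ and remains non-zero in $H^{g-1}(W,\C)$, because the boundary contributes no class of Hodge type $(g-1,0)$. So this map is not zero, a contradiction.
\end{proof}

\end{document}
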